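\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{P}^1_{\mathbb{R}}}
\newcommand{\cH}{\mathcal{H}}
\begin{document}

\title{On the higher directional derivatives of a real binary form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Causa and Re proved that the first directional derivatives of a real binary form $f$ of degree $n\geq3$ detect whether $f$ has $n$ distinct real roots. We show that the derivatives $(\alpha\partial_x+\beta\partial_y)^kf$ do so exactly when $k\leq n/2$. For $n/2<k\leq n-2$ we ask how many real roots $f$ can have when each of these derivatives has $m=n-k$ distinct real roots. Every number between $2m-2$ and $n$ with the parity of $n$ occurs, and no other number occurs if $k\geq 3n/5$ or $m\leq 8$.
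\end{abstract}

\section{Introduction}

We study a converse of Rolle's theorem. Given a real binary form $f$ of degree $n$, what can be said about its roots if all the forms
\[
\partial_v^kf=(\alpha\partial_x+\beta\partial_y)^kf,\qquad v=(\alpha,\beta)\in\R^2\setminus\{0\},
\]
have only real roots? Roots are taken on the projective line. We call a form \emph{real-rooted} if it is zero or has only real roots, and we write $\tau(f)$ for the number of real roots of $f\neq0$, counted with multiplicity.

The two extreme values of $k$ have been studied separately. For $k=1$ the question was raised by Comon and Ottaviani \cite{coot} in their work on the real Waring rank. Causa and Re \cite{care} proved that a form of degree $n\geq3$ without multiple roots is real-rooted if and only if every $\partial_vf$ has $n-1$ distinct real roots. Blekherman and Sinn \cite{blsi} extended the criterion to forms with multiple roots.

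For $k=n-2$, the quadratic forms $\partial_v^kf$ all have two distinct real roots exactly when the Hessian of $f$ is negative away from the origin. Arnold \cite{arn} showed that such a form has at least two real roots, and that it need not be real-rooted when $n\geq5$. For $n\geq 5$, G\'omez-Guti\'errez and Ortiz-Rodr\'iguez \cite{goor} constructed examples with every number of real roots allowed by this bound and by parity.

Our first result gives the exact range of orders in which the criterion of Causa and Re holds.

\begin{theorem}\label{thm:main}
Let $f$ be a real binary form of degree $n\geq3$ and let $1\leq k\leq n-2$.
\begin{enumerate}
\item If $k\leq n/2$, then $f$ has $n$ distinct real roots if and only if $\partial_v^kf$ has $n-k$ distinct real roots for every $v\neq0$.
\item If $k<n/2$, then $f$ is real-rooted if and only if $\partial_v^kf$ is real-rooted for every $v\neq0$.
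\end{enumerate}
Both ranges are sharp: for every larger $k\leq n-2$ the corresponding equivalence fails for some form of degree $n$.
\end{theorem}

In both statements the ``only if'' part is Rolle's theorem. The theorem also characterizes the forms of maximal \emph{real rank}, the real rank being the least number of terms in an expression of $f$ as a real linear combination of $n$-th powers of real linear forms.

\begin{corollary}\label{cor:rank}
Let $1\leq k<n/2$, and let $f$ be a real binary form of degree $n$ which is not a scalar multiple of an $n$-th power. Then $f$ has real rank $n$ if and only if $\partial_v^kf$ is real-rooted for every $v\neq 0$.
\end{corollary}

Beyond $k=n/2$ the hypothesis still forces many real roots. For $1\leq m\leq n$ let $\cH_{n,m}$ be the set of real binary forms $f$ of degree $n$ such that $\partial_v^{\,n-m}f$ has $m$ distinct real roots for every $v\neq0$.

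\begin{theorem}\label{thm:beyond}
Let $m\geq2$ and $n>2m$.
\begin{enumerate}
\item For every integer $\tau\equiv n\pmod 2$ with $2m-2\leq\tau\leq n$ there is a form $f\in\cH_{n,m}$ with $\tau(f)=\tau$.
\item Every $f\in\cH_{n,m}$ satisfies $\tau(f)\geq 2m-2$ or $\tau(f)>\frac{4n}{5}-\frac12$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:list}
Let $m\geq2$, $n>2m$ and $n\geq \frac{5m}{2}-3$. Then the values of $\tau$ on $\cH_{n,m}$ are exactly the integers between $2m-2$ and $n$ with the parity of $n$.
\end{corollary}

The last hypothesis holds whenever $k=n-m\geq3n/5$, and it follows from $n>2m$ when $m\leq8$. The case $m=2$ is the result of \cite{arn,goor} recalled above.

Theorem \ref{thm:main} rests on the classical reciprocity of polars, which says that $\partial_v^kf(u)$ and $\partial_u^{n-k}f(v)$ agree up to a constant. As in \cite{care}, real roots are counted by a winding number, but here it is computed on a curve in $\RP\times\RP$. The examples in Theorem \ref{thm:beyond} are glued from simple pieces, in the spirit of Viro's patchworking \cite{viro}. For the lower bound we divide $f$ by blocks of consecutive real linear factors, show that the quotients have nonpositive Hessian, and integrate these inequalities around the circle.

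Theorem \ref{thm:main} and Corollary \ref{cor:list} determine the possible numbers of real roots for all $2\leq m\leq n$ except when $2m<n<\frac{5m}{2}-3$. In that range Theorem \ref{thm:beyond} gives $\tau(f)\geq\lfloor 4n/5\rfloor$, which in general falls short of the examples, and we have not been able to close the gap.

\begin{question}
Does $\tau(f)\geq2m-2$ hold for all $f\in\cH_{n,m}$ also when $2m<n<\frac{5m}{2}-3$?
\end{question}

\section{Main Theorems}

\noindent{\bf Notation.} Throughout, $k+m=n$. We use $\tau$ also for the number of real zeros, with multiplicity, of a polynomial in one variable. Let $\Phi$ be the symmetric $n$-linear form with $\Phi(v,\dots,v)=f(v)$, and let exponents denote repeated arguments. Then
\begin{equation}\label{eq:polar}
n!\,\Phi(v^k,u^m)=m!\,\partial_v^kf(u)=k!\,\partial_u^mf(v).
\end{equation}
In particular $\cH_{n,2}$ consists of the forms whose Hessian $H(f)=f_{xx}f_{yy}-f_{xy}^2$ is negative away from the origin. We say that $f$ is \emph{good at} $v$ if $\partial_v^kf$ has $m$ distinct real roots. This is an open condition on the pair $(f,v)$. It is invariant under linear changes of coordinates and under rescaling of $f$ and $v$.

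\begin{lemma}\label{lm:rolle}
Let $f\neq0$ be real-rooted of degree $n>k$, with all roots of multiplicity at most $k+1$. Then $f$ is good at every $v\neq 0$ which is not a multiple root of $f$.
\end{lemma}

\begin{proof}
Take $v=(1,0)$, so that $p(x)=f(x,1)$ has degree $n$ or $n-1$. By Rolle's theorem, differentiating a real-rooted polynomial lowers each multiplicity by one and creates only simple real zeros. So $p^{(k)}$ has simple real zeros, and its degree is $m$ or $m-1$. In the second case $v$ is one more simple root of $\partial_v^kf$.
\end{proof}

The case $m=2$ of the next lemma is well known, see \cite{arn}.

\begin{lemma}\label{lm:count}
Let $f\in\cH_{n,m}$ with $m\geq2$, and let $u\neq0$.
\begin{enumerate}
\item $f\in\cH_{n,m-1}$ and $\partial_uf\in\cH_{n-1,m-1}$.
\item The real roots of $f$ are simple, $\tau(f)\geq m$, and $\tau(\partial_u^lf)=\tau(f)-l$ for $0\leq l\leq m-1$.
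\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is Rolle's theorem for the derivatives of $\partial_v^kf$ in the directions $v$ and $u$. By the first statement and induction, it suffices to prove the second one for $m=2$.

Take $u=(1,0)$ and $p(x)=f(x,1)$. Then
\[
H(f)(x,1)=(n-1)\bigl(npp''-(n-1)p'^2\bigr)<0 .
\]
So $pp''<0$ at every real zero of $p'$. Hence the real zeros of $p$ and $p'$ are simple, and every real zero of $p'$ is a strict local maximum of $|p|$. Since the coordinates are arbitrary, all real roots of $f$ are simple. Thus $\deg p\geq n-1\geq1$, and $|p|\to\infty$ at $\pm\infty$.

It follows that $p$ has a real zero, and that $p'$ has exactly one zero between any two consecutive real zeros of $p$ and no other real zero. If $f(u)=0$, then $u$ is a simple root of both $f$ and $\partial_uf$; otherwise it is a root of neither. In both cases $\tau(\partial_uf)=\tau(f)-1$. Choosing for $u$ a root of $f$ shows that $\tau(f)\geq2$.
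\end{proof}

The following two propositions give the ``if'' parts of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:strict}
If $1\leq k\leq m$ and $m\geq2$, then every $f\in\cH_{n,m}$ has $n$ distinct real roots.
\end{proposition}

\begin{proof}
Identify $\RP$ with $\R/\pi\mathbb Z$ and consider
\[
C=\{([v],[u])\in\RP\times\RP:\ \Phi(v^k,u^m)=0\}.
\]
For fixed $v$ the equation has $m$ simple real roots $[u]$. Since $k\leq m$, Lemma \ref{lm:count} gives $f\in\cH_{n,k}$, so by (\ref{eq:polar}) for fixed $u$ it has $k$ simple real roots $[v]$. Hence $C$ is a smooth compact curve, and its two projections are coverings with $m$ and $k$ sheets respectively.

Orient each component $C_i$ so that the first projection has degree $a_i>0$ on it, and let $b_i\neq0$ be the degree of the second projection. Then $\sum a_i=m$ and $\sum|b_i|=k$. Distinct components are disjoint, so their intersection numbers $a_ib_j-a_jb_i$ on the torus vanish. Therefore all the $b_i$ have the same sign.

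By Lemma \ref{lm:count}, $f$ has a simple real root, which we may take to be $(0,1)$. Put $v=(s,1)$, $u=(t,1)$. Near $s=t=0$ we have
\[
\Phi(v^k,u^m)=\tfrac1n f_x(0,1)\,(ks+mt)+O(s^2+t^2),
\]
so $C$ has negative slope there. Thus every $b_i$ is negative.

The difference of the two projections is a map $C_i\to\R/\pi\mathbb Z$ of degree $a_i+|b_i|$, so it vanishes at no fewer than $a_i+|b_i|$ points. Hence $C$ meets the diagonal in at least $m+k=n$ distinct points, and these are roots of $f$.
\end{proof}

\begin{proposition}\label{prop:weak}
If $1\leq k<m$ and $\partial_v^kf$ is real-rooted for every $v\neq 0$, then $f$ is real-rooted.
\end{proposition}

\begin{proof}
Assume $f\neq0$. With $v=(s,1)$ and $u=(t,1)$ put
\[
G(s,t)=\Phi(v^m,u^k),\qquad Q(s,t)=\Phi(v^{m-1},u^{k+1}).
\]
Then $G(s,s)=f(s,1)$. By (\ref{eq:polar}), $G(\cdot,t)$ is real-rooted for real $t$. Since $m-1\geq k$, Rolle's theorem shows that $G(s,\cdot)$ and $Q(s,\cdot)$ are real-rooted for real $s$. From $u-v=(t-s,0)$ and multilinearity we get
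\begin{equation}\label{eq:GQ}
Q=G+\frac{t-s}{m}\,G_s,\qquad G=Q-\frac{t-s}{k+1}\,Q_t .
\end{equation}
Suppose that $f(a,1)=0$ for some $a$ in the open upper half-plane $U$.

\smallskip\noindent{\em Claim:} the real curve $G=0$ has an arc of positive slope.

Let $P\in\mathbb C[s,t]$ be an irreducible factor of $G$ with $P(a,a)=0$. For all but finitely many real values of either variable, $P$ has only real zeros in the other one. So $P$ involves both variables. Being irreducible, it does not vanish identically on any line $t=\mathrm{const}$.

By Hurwitz's theorem $P(\cdot,t)$ has no zero in $U$ for any real $t$. The same holds for the leading coefficient $\lim_{t\to+\infty}t^{-e}P(\cdot,t)$, where $e=\deg_tP$. Thus, as $s$ moves in $U$, the $e$ zeros of $P(s,\cdot)$ move continuously and are never real. One of them lies in $U$ for $s=a$, hence one of them lies in $U$ for every $s\in U$.

Choose a general $s_0\in\R$, with $f(s_0,1)\neq0$. Near $s_0$ the distinct zeros of $G(s,\cdot)$ are holomorphic functions of $s$ with constant multiplicities, and they are real for real $s$. Those belonging to $P$ are not constant, so we may assume that their derivatives at $s_0$ are nonzero. If all these derivatives were negative, all zeros of $P(s_0+i\delta,\cdot)$ would lie in the lower half-plane for small $\delta>0$. So one of the zeros, say $\varphi(s)$, has $\varphi'(s_0)>0$. This proves the claim.

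\smallskip
Put $t_0=\varphi(s_0)$, and note that $t_0\neq s_0$. Near $(s_0,t_0)$ we have $G=c(s,t)(t-\varphi(s))^\mu$ with $c(s_0,t_0)\neq0$. By the first identity in (\ref{eq:GQ}), $Q(s_0,\cdot)$ vanishes at $t_0$ to order exactly $\mu-1$. If $\mu\geq2$, the second identity would make $G(s_0,\cdot)$ vanish to order exactly $\mu-2$. Hence $\mu=1$, and $G_t\neq0$, $Q\neq0$ at $(s_0,t_0)$. At this point (\ref{eq:GQ}) gives
\[
-\frac{t_0-s_0}{m}\,\varphi'G_t=Q=\frac{t_0-s_0}{k+1}\,Q_t,\qquad
(k+1)G_t=kQ_t-(t_0-s_0)Q_{tt}.
\]
Multiplying the last equation by $Q/(t_0-s_0)$ we find
\[
\frac{k}{k+1}\,Q_t^2-QQ_{tt}=-\frac{k+1}{m}\,\varphi'G_t^2<0 .
\]
But $Q(s_0,\cdot)$ has at most $k+1$ zeros $q_i$, all real, so by the Cauchy--Schwarz inequality
\[
\frac{Q_t^2-QQ_{tt}}{Q^2}=\sum_i\frac1{(t_0-q_i)^2}\geq\frac1{k+1}\,\frac{Q_t^2}{Q^2}.
\]
This is a contradiction.
\end{proof}

We turn to the examples. Their building block is a monomial times a positive quadratic form. The next lemma amounts to an interlacing property of Jacobi polynomials of the kind studied in \cite{djm}; we give a direct proof.

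\begin{lemma}\label{lm:block}
Let $2\leq m\leq b\leq k$, let $c>0$, and put $g=x^{b-1}y^{n-b-1}(x^2+cy^2)$.
\begin{enumerate}
\item If $m=k$, then $\partial_v^kg$ is real-rooted for every $v$.
\item If $m<k$, then $g$ is good at every $v$ with both coordinates nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
By a diagonal change of coordinates, and by continuity in the first statement, we may take $v=(1,1)$. Define forms $P_l$ of degree $m$ by
\[
(1+z)^k(y+xz)^m=\sum_lP_l(x,y)z^l,\qquad P_l=\sum_i\binom mi\binom k{l-i}x^iy^{m-i}.
\]
Then $\partial_v^k(x^ly^{n-l})=\frac{l!\,(n-l)!}{m!}P_l$, so $\partial_v^kg$ is a positive multiple of $W=P_{b+1}+c'P_{b-1}$ for some $c'>0$. Differentiating the generating function in $z$, multiplying by $(1+z)(y+xz)$ and comparing the coefficients of $z^b$ gives
\begin{equation}\label{eq:rec}
(b+1)yP_{b+1}=\bigl((k-b)y-(b-m)x\bigr)P_b+(n-b+1)xP_{b-1}.
\end{equation}
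If $m=k$, this reads $yP_{b+1}=xP_{b-1}$. So $yW=(x+c'y)P_{b-1}$, which is real-rooted by Rolle's theorem.

Now let $m<k$. Apply Lemma \ref{lm:rolle} to the product of $x^{b-1}y^{n-b}$ with a nonzero linear form. It shows that every nontrivial real linear combination of $P_{b-1}$ and $P_b$ has $m$ distinct real roots. Hence the Wronskian of their restrictions to the unit circle never vanishes, and $P_b$ takes nonzero values of alternating sign at consecutive zeros of $P_{b-1}$ on the circle.

The coefficients of $P_{b-1}$ are nonnegative and $P_{b-1}(0,1)>0$. So its $m$ roots are represented by vectors $(t,1)$ with $t<0$, together with $(-1,0)$ when $b=m$. At each of these vectors $W=P_{b+1}$ has the sign of $P_b$. At $(t,1)$ this follows from (\ref{eq:rec}), since $(k-b)-(b-m)t>0$. At $(-1,0)$ we have $P_m=(-1)^m$ and $P_{m+1}=(-1)^mk$. Therefore $W$ has at least $m-1$ distinct real roots of odd multiplicity. Having degree $m$, it has $m$ distinct real roots.
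\end{proof}

\begin{proposition}\label{prop:examples}
Let $m\geq2$, $n>2m$ and $\tau=n-2j\geq2m-2$ with $j\geq1$. Let $p$ and $q$ be forms of degrees $m-1$ and $\tau-m+1$ whose roots are real and simple, and which are not divisible by $x$ or $y$. Then
\[
f_\varepsilon=p(x,y)\,q(\varepsilon^{j+1}x,y)\prod_{i=1}^j(\varepsilon^{2i}x^2+y^2)
\]
belongs to $\cH_{n,m}$ for all small $\varepsilon>0$.
\end{proposition}

\begin{proof}
The hypothesis $\tau\geq2m-2$ means that $m-1+2j\leq k+1$. Suppose that, along a sequence $\varepsilon\to0$, the form $f_\varepsilon$ is not good at $(\alpha_\varepsilon,\beta_\varepsilon)\neq 0$. Let $\sigma=\sigma_\varepsilon$ be the point of $[1,\varepsilon^{-j-1}]$ nearest to $|\alpha_\varepsilon/\beta_\varepsilon|$, with $\sigma=\varepsilon^{-j-1}$ if $\beta_\varepsilon=0$. Then $g_\varepsilon(x,y)=f_\varepsilon(\sigma x,y)$ is not good at $(\alpha_\varepsilon/\sigma,\beta_\varepsilon)$.

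Pass to a subsequence along which the directions of these vectors converge to that of some $v=(\alpha,\beta)\neq 0$, and each $\sigma\varepsilon^i$ with $0\leq i\leq j+1$ has a limit in $[0,\infty]$. At most one of these limits is finite and nonzero. After multiplication by suitable constants, $g_\varepsilon$ converges to a form $g$, and there are four cases.
\begin{itemize}
\item If $\sigma\to c<\infty$, then $g=p(cx,y)\,y^{k+1}$ and $|\alpha|\leq|\beta|$.
\item If $\sigma\varepsilon^{j+1}\to c>0$, then $g=x^{m-1+2j}q(cx,y)$ and $|\alpha|\geq|\beta|$.
\item If all the limits are $0$ or $\infty$, then $g=x^by^{n-b}$ with $m-1\leq b\leq m-1+2j$, and $|\alpha|=|\beta|$.
\item If $\sigma\varepsilon^i\to c\in(0,\infty)$ with $1\leq i\leq j$, then $g=x^{b-1}y^{n-b-1}(c^2x^2+y^2)$ with $b=m+2i-2\in[m,k]$, and $|\alpha|=|\beta|$.
\end{itemize}
The form $g$ is good at $v$, by Lemma \ref{lm:rolle} in the first three cases and by Lemma \ref{lm:block} in the last one. This contradicts the openness of the condition.
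\end{proof}

We now prepare the lower bound. The first step is that dividing by a real linear factor costs no more than taking a derivative.

\begin{lemma}\label{lm:divide}
Let $f\in\cH_{n,m}$ and $f=\lambda_1\cdots\lambda_rh$, where the $\lambda_i$ are real linear forms and $r\leq m-2$. Then $H(h)\leq0$ on $\R^2$.
\end{lemma}

\begin{proof}
For real polynomials $p=(x-c)q$ and $1\leq l\leq\deg p$ one has
\[
\bigl((x-c)^lq^{(l-1)}\bigr)'=(x-c)^{l-1}p^{(l)},
\]
so $\tau(q^{(l-1)})\leq\tau(p^{(l)})$ by Rolle's theorem. Let $f(u)\neq0$, and take coordinates with $u=(1,0)$. Applying this inequality $r$ times and then Lemma \ref{lm:count}, we obtain
\begin{equation}\label{eq:few}
\tau(\partial_uh)\leq\tau(\partial_u^{r+1}f)=\tau(f)-r-1=\tau(h)-1 .
\end{equation}

Suppose that $H(h)(v)>0$ for some $v$, which we may take nonzero. Then $\nabla h$ is a local diffeomorphism at $v$. After moving $v$ slightly, we can therefore find $u$ with $\partial_uh(v)=0$ and $f(u)\neq0$. The Hessian matrix of $h$ at $v$ is definite, and by Euler's formula $h(v)$ is a positive multiple of $\partial_v^2h(v)$. Hence $h(v)\,\partial_u^2h(v)>0$. In particular $\partial_vh(v)\neq0$, so $u$ and $v$ are independent.

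The polynomial $q(x)=h(xu+v)$ has $\tau(h)$ simple real zeros, and $|q|$ has a local maximum between any two consecutive ones. In addition $q'(0)=0$, and $0$ is a strict local minimum of $|q|$. So $q'$ has at least $\tau(h)$ real zeros, contradicting (\ref{eq:few}).
\end{proof}

\noindent{\bf Notation.} Let $f\in\cH_{n,m}$ with $m\geq 2$, and put $\tau=\tau(f)$. List the zeros of $f(\cos\theta,\sin\theta)$ as an increasing sequence $(\theta_i)_{i\in\mathbb Z}$, so that $\theta_{i+\tau}=\theta_i+\pi$. For a given $r\geq1$ put $\gamma_i=\theta_{i+r}-\theta_i$. Then $\gamma_1+\dots+\gamma_\tau=r\pi$.

\begin{proposition}\label{prop:cot}
If $f\in\cH_{n,m}$ and $1\leq r\leq m-2$, then
\[
n-r\leq\frac2\pi\sum_{i=1}^{\tau}\cot\frac{\gamma_i}{2}.
\]
\end{proposition}

\begin{proof}
Put $N=n-r$, $\lambda_i=y\cos\theta_i-x\sin\theta_i$ and $h_i=f/(\lambda_{i+1}\cdots\lambda_{i+r})$. Since $r\leq\tau-2$ by Lemma \ref{lm:count}, $h_i$ is a form of degree $N$. It does not vanish at $(\cos\theta,\sin\theta)$ for $\theta_i<\theta<\theta_{i+r+1}$. On this interval let $w_i=\frac{d}{d\theta}\log|h_i(\cos\theta,\sin\theta)|$.

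If a form of degree $N$ restricts to $F(\theta)$ on the unit circle, its Hessian matrix in the radial and tangential directions is
\[
\begin{pmatrix}N(N-1)F&(N-1)F'\\ (N-1)F'&F''+NF\end{pmatrix}.
\]
This gives the polar expression of the Hessian used in \cite{arn},
\[
H(h_i)=(N-1)\,h_i^2\,(N^2+Nw_i'+w_i^2).
\]
So $w_i'\leq-N$ by Lemma \ref{lm:divide}.

Let $\eta_i=(\theta_i+\theta_{i+r})/2$. Then $[\eta_i,\eta_{i+1}]\subset(\theta_i,\theta_{i+r+1})$, and therefore
\[
N(\eta_{i+1}-\eta_i)\leq w_i(\eta_i)-w_i(\eta_{i+1}).
\]
Summing over $i=1,\dots,\tau$ and using periodicity, we get
\[
N\pi\leq\sum_{i=1}^\tau\bigl(w_i(\eta_i)-w_{i-1}(\eta_i)\bigr).
\]
Finally $h_i/h_{i-1}=\lambda_i/\lambda_{i+r}$, so $w_i-w_{i-1}=\cot(\theta-\theta_i)-\cot(\theta-\theta_{i+r})$. At $\theta=\eta_i$ this equals $2\cot(\gamma_i/2)$.
\end{proof}

The angles $\gamma_i$ depend on the coordinates, which we are free to choose.

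\begin{lemma}\label{lm:helly}
Let $r=\lfloor\tau/2\rfloor$. After a linear change of coordinates one has $\pi/3\leq\gamma_i\leq2\pi/3$ for all $i$.
\end{lemma}

\begin{proof}
Let $e_i=(\cos\theta_i,\sin\theta_i)$, and let $I_i\subset\RP$ be the closed arc given by the angles in $[\theta_i,\theta_{i+r}]$. Each $I_i$ contains $r+1>\tau/2$ roots of $f$, so any two of these arcs meet.

With respect to a scalar product $A$ on $\R^2$, the length of $I_i$ is the angle between $e_i$ and $e_{i+r}$. It is at least $\pi/3$ if and only if
\[
2A(e_i,e_{i+r})\leq\sqrt{A(e_i,e_i)\,A(e_{i+r},e_{i+r})}.
\]
The right-hand side is concave in $A$. So this inequality defines a convex subset $K_i$ of the two-dimensional convex set of scalar products of trace one.

Any three of the sets $K_i$ have a common point. Suppose first that the three arcs have no common point. Choosing a point in each pairwise intersection gives three distinct lines, and each arc contains two of them. It is enough to take $A$ so that these lines make mutual angles $\pi/3$. Suppose instead that the arcs have a common point, which in a suitable basis is the line through $(1,0)$. Each arc then contains the lines through $(1,t)$ for $t$ between $0$ and some $t_0\neq0$. For $A$ proportional to $\mathrm{diag}(\delta,1)$, the length of this subarc tends to $\pi/2$ as $\delta\to0$.

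By Helly's theorem, finitely many convex sets in the plane have a common point if any three of them do. Take $A\in K_1\cap\dots\cap K_\tau$ and pass to a positively oriented $A$-orthonormal basis. Then $\gamma_i\geq\pi/3$ for all $i$. The upper bound follows from $\gamma_i+\gamma_{i+r}=\theta_{i+2r}-\theta_i\leq\pi$.
\end{proof}

We can now prove the statements of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:beyond}]
For $\tau=n$ the first statement follows from Lemma \ref{lm:rolle}. For $\tau<n$ it follows from Proposition \ref{prop:examples}, since $\tau(f_\varepsilon)=\tau$.

For the second statement, let $f\in\cH_{n,m}$ have $\tau=\tau(f)\leq2m-3$, and put $r=\lfloor\tau/2\rfloor$. Since $\tau\geq 2$ by Lemma \ref{lm:count}, we have $1\leq r\leq m-2$. Choose coordinates as in Lemma \ref{lm:helly}. On $[\pi/3,2\pi/3]$ the convex function $\cot(\gamma/2)$ lies below its chord, that is,
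\[
\cot\frac\gamma2\leq\frac1{\sqrt3}\Bigl(5-\frac{6\gamma}{\pi}\Bigr).
\]
Now use Proposition \ref{prop:cot}, together with $\sum\gamma_i=r\pi$, $\frac{2}{\pi\sqrt3}<\frac38$ and $r\geq\frac{\tau-1}{2}$. We obtain
\[
n\leq r+\frac{2}{\pi\sqrt3}\,(5\tau-6r)<\frac{15\tau}{8}-\frac{5r}{4}\leq\frac{5\tau}{4}+\frac58 .
\]
Hence $\tau>\frac{4n}5-\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two equivalences follow from Rolle's theorem and Propositions \ref{prop:strict} and \ref{prop:weak}. If $n/2<k\leq n-2$, then $m\geq 2$ and $n>2m$, so Theorem \ref{thm:beyond} gives a form in $\cH_{n,m}$ with exactly $n-2$ real roots. Both equivalences fail for it. If $k=n/2$, Lemma \ref{lm:block} shows that the second one fails for $(xy)^{k-1}(x^2+y^2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rank}]
Blekherman and Sinn \cite{blsi} proved that a real binary form of degree $n\geq3$ which is not a scalar multiple of an $n$-th power has real rank $n$ if and only if it is real-rooted. Combine this with the second statement of Theorem \ref{thm:main}.
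\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:list}]
The listed values occur by Theorem \ref{thm:beyond}, and always $\tau(f)\equiv n\pmod2$. If $n\geq\frac{5m}2-3$, then $\frac{4n}5-\frac12>2m-3$. So both alternatives in the second statement of Theorem \ref{thm:beyond} give $\tau(f)\geq2m-2$.
\end{proof}

\end{document}
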